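\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\O}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\Wr}{wr}

\begin{document}

\title{On the Saxl graphs of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple primitive group with socle $A_n$ and base size $2$, whose point stabiliser meets $A_n$ in a primitive subgroup. Burness and Giudici proved that, with one exception, more than half of all pairs of points are bases, and that any two vertices of the Saxl graph have a common neighbour. We give a simpler proof. One elementary inequality, which counts the elements of a transitive group by the size of their support, handles every $n \geqs 37$. It removes the need for the Guralnick--Magaard theorem and for separate estimates on its three exceptional families. The smaller degrees are settled by hand from published tables.
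\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a transitive permutation group on a finite set $\O$, with point stabiliser $H$. A \emph{base} is a set of points that only the identity fixes pointwise, and $b(G)$ is the least size of a base. Write $Q(G,2)$ for the proportion of pairs in $\O^2$ that are not bases. Equivalently, this is the probability that $H \cap H^g \ne 1$ for a random $g \in G$.

Suppose that $G$ is $S_n$ or $A_n$ and that $H$ is primitive on $\{1,\ldots,n\}$. Cameron and Kantor \cite{CK} showed that $Q(G,2) \to 0$ as $n \to \infty$, and Burness, Guralnick and Saxl \cite{BGS} proved that $b(G)=2$ as soon as $n \geqs 13$. To describe how the bases of size $2$ fit together, Burness and Giudici \cite{BG} made the following definition.

\begin{Definition}
The \emph{Saxl graph} $\Sigma(G)$ is the graph on $\O$ whose edges are the bases of size $2$.
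\end{Definition}

They conjectured that any two vertices have a common neighbour whenever $G$ is primitive and $b(G)=2$. Rizzoli and Thomas \cite{RT} have recently found counterexamples, none of which is almost simple. This paper concerns the main positive result of \cite{BG}, which is Theorem 5.1 there.

\begin{theorem}[Burness and Giudici]\label{t:main}
Let $G \leqs {\rm Sym}(\O)$ be primitive and almost simple, with socle $T=A_n$, point stabiliser $H$ and $b(G)=2$. If $H \cap T$ is primitive on $\{1,\ldots,n\}$, then either
\begin{itemize}
\item[{\rm (i)}] $Q(G,2)<1/2$; or
\item[{\rm (ii)}] $(G,H) = (S_7,{\rm AGL}_1(7))$ and $Q(G,2)=13/20$.
\end{itemize}
In both cases every two vertices of $\Sigma(G)$ have a common neighbour, each edge lies in a triangle, and the diameter is $2$.
\end{theorem}

The proof in \cite{BG} follows \cite{BGS}. It combines Mar\'oti's bound on $|H|$ \cite{Maroti} with the theorem of Guralnick and Magaard \cite{GM} that, outside three infinite families, each non-identity element of $H$ moves at least $n/2$ points. Each family then needs its own centraliser estimates, and for two of the families only the worst case is written out. The degrees $n<42$ are checked in {\sc Magma}. The later generalisation of \cite{BGS} by Anagnostopoulou-Merkouri and Burness \cite{AB} rests on the same two theorems.

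We show instead that there is no need to know which groups have elements of small support, because such elements are always scarce. After some preliminaries in Section \ref{s:obs}, we bound their number in Section \ref{s:supp} by a single application of the AM--GM inequality. The outcome is that, for $n \geqs 37$, part (i) needs only three properties of $H$: it is transitive, its order is at most $2^{2n/3}$, and its non-identity elements move at least $11$ points. The argument adapts the entropy bound for balanced codes, due to Massey, Piret and Shparlinski (see Fan and Lin \cite[Theorem 3.3]{FL}), to a stabiliser chain. The closest earlier result on permutation groups is \cite[Theorem B]{KPS} of Kempe, Pyber and Shalev. This gives a bound of similar shape without assuming transitivity, but its constants are unspecified and its proof is long and uses the classification of finite simple groups.

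Theorem \ref{t:main} is proved in Section \ref{s:sym}. The proof still depends on the classification, through the two results quoted in Theorem \ref{t:known}. It also uses the list of primitive groups of degree at most $50$ \cite{BL} and data from the Atlas \cite{Atlas}. It uses no result from \cite{BG}, \cite{BGS} or \cite{GM}, and no further computation beyond arithmetic.

\section{First observations}\label{s:obs}

An element of $S_n$ of prime order $p$ has \emph{type} $p^m$ if it has exactly $m$ cycles of length $p$. For $H \leqs S_n$ and a type $\tau=p^m$, let $a_\tau$ and $c_\tau$ be the numbers of elements of type $\tau$ in $H$ and in $S_n$, respectively. Set
\[
R(H) = \sum_{\tau = p^m} \frac{a_\tau^2}{(p-1)c_\tau}, \quad \mbox{noting that} \quad c_\tau = \frac{n!}{(n-pm)!\,p^m m!}.
\]
Write $k!! = k(k-2)(k-4)\cdots$, the product ending in $1$ or $2$. If $k=pm$, then $p^m m! = k(k-p)(k-2p)\cdots p \leqs k!!$, so
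\begin{equation}\label{e:c}
c_\tau \geqs c(n,k) := \frac{n!}{(n-k)!\,k!!} = \binom{n}{k}(k-1)!!.
\end{equation}

The first lemma is the usual union bound of Liebeck and Shalev \cite{LSh}, applied to subgroups rather than elements. In this form it treats $S_n$ and $A_n$ together, a device also used in \cite{Five}.

\begin{lemma}\label{l:union}
Let $G=S_n$ or $A_n$ act transitively on $\O$ with point stabiliser $H$. For $\b \in \O$, let $s(\b)$ be the number of subgroups of prime order in $H_\b$. Then $\sum_\b s(\b) = |\O|R(H)$. In particular, $Q(G,2) \leqs R(H)$.
\end{lemma}

\begin{proof}
Let $x \in H$ have type $\tau=p^m$. Some odd permutation normalises $\la x \ra$: take a cycle of $x$ if $p=2$, and otherwise a suitable $(p-1)$-cycle if $m=1$ or an involution interchanging two cycles if $m \geqs 2$. So $\la x \ra$ has $c_\tau/(p-1)$ conjugates in $G$, of which $a_\tau/(p-1)$ lie in $H$, and each of them fixes $|\O|a_\tau/c_\tau$ points. Summing over $\tau$ gives the identity. Finally, $Q(G,2)$ is the proportion of $\b \in \O$ with $s(\b) \geqs 1$.
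\end{proof}

\begin{lemma}\label{l:mono}
We have $R(H) \leqs R(K)$ if $H \leqs K \leqs S_n$, and also if $H \leqs S_n$ is the stabiliser of $n+1$ in a transitive group $K \leqs S_{n+1}$.
\end{lemma}

\begin{proof}
The first claim is clear. In the second, passing from $K \leqs S_{n+1}$ to $H \leqs S_n$ multiplies both $a_\tau$ and $c_\tau$ by $1-pm/(n+1)$.
\end{proof}

\section{Supports}\label{s:supp}

The \emph{support} of a permutation is the set of points that it moves. The \emph{minimal degree} $\mu(H)$ is the least size of the support of a non-identity element of $H$. The first paragraph of the next proof is Bochert's classical argument \cite{Bochert}.

\begin{lemma}\label{l:key}
Let $H \leqs S_n$ be a transitive group containing no $3$-cycle, and let $X$ be the set of elements of $H$ that move exactly $k$ points, where $1 \leqs k \leqs n/2$. Then
\[
|X|^2 \leqs \frac{n!}{(n-k)!}\left(\frac{e\,|H|^{4/n}}{4k}\right)^{k}.
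\]
\end{lemma}

\begin{proof}
Let $B=\{\b_1,\ldots,\b_b\} \subseteq \{1,\ldots,n\}$ be a base for $H$ of least size. If $b>n/2$, then the complement of $B$ is not a base, so some $1 \ne g \in H$ has support in $B$. Say $g$ moves $\b_1$, and choose $1 \ne h \in H$ fixing $\b_2,\ldots,\b_b$. The supports of $g$ and $h$ meet precisely in $\b_1$, so $[g,h]$ is a $3$-cycle. This contradiction shows that $b \leqs n/2$.

Let $q_i \geqs 2$ be the length of the orbit of $\b_i$ under $H_{\b_1,\ldots,\b_{i-1}}$, so that $|H| = q_1\cdots q_b$. Put $\delta=k/n$ and give $x \in H$ the weight $w(x) = \prod_i w_i(x)$, where
\[
w_i(x) = \begin{cases} 1-\delta & \mbox{if $x$ fixes $\b_i$,} \\ 4\delta/q_i^2 & \mbox{otherwise.} \end{cases}
\]
An element of $H$ is specified by choosing the images of $\b_1,\ldots,\b_b$ in turn. There are $q_i$ choices at step $i$, at most one of which fixes $\b_i$. The corresponding values of $w_i$ therefore sum to $1-\delta+4\delta(q_i-1)/q_i^2$ or to $4\delta/q_i$, and both are at most $1$. Hence $\sum_{x \in H} w(x) \leqs 1$.

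We may assume that $X$ is non-empty. Since $H$ is transitive and $X$ is closed under conjugation by $H$, every point is moved by exactly $\delta|X|$ members of $X$. The geometric mean of $w$ on $X$ is thus $\lambda^b|H|^{-2\delta}$, where $\lambda = (1-\delta)^{1-\delta}(4\delta)^\delta$. The arithmetic mean is at most $1/|X|$, so
\[
|X| \leqs \lambda^{-b}|H|^{2\delta}.
\]
As a function of $\delta$, $\log \lambda$ is convex and vanishes at $0$ and $1/2$, so $\lambda \leqs 1$. Since $2b \leqs n$, we get
\[
|X|^2 \leqs \lambda^{-n}|H|^{4\delta} = \frac{n^n}{(n-k)^{n-k}}\left(\frac{|H|^{4/n}}{4k}\right)^k.
\]
To finish, multiply together the inequalities $j^j/(j-1)^{j-1} \leqs ej$ for $n-k<j \leqs n$.
\end{proof}

\begin{proposition}\label{p:trans}
Let $H$ be a transitive group of degree $n \geqs 37$ such that $|H| \leqs 2^{2n/3}$ and $\mu(H) \geqs 11$. Then $R(H)<1/2$.
\end{proposition}

\begin{proof}
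We group the types $p^m$ according to $k=pm$. First let $k \leqs n/2$. Since $2^{2/3}e<4.32$, Lemma \ref{l:key} and \eqref{e:c} show that the types with $pm=k$ contribute at most
\[
u_k = k!!\,(4.32/k)^k
\]
to $R(H)$. For $k=11$ the only type is $11^1$, so we may replace $k!!$ by $11$ and the contribution is less than $0.01$. Next, $u_{12}<0.22$ and $u_{13}<0.09$, while for $k \geqs 12$ we have
\[
\frac{u_{k+2}}{u_k} = \frac{4.32^2}{(k+2)(1+2/k)^k} < \frac{4.32^2}{14 \cdot 6} < \frac14.
\]
Hence $\sum_{k \geqs 12}u_k < \frac43(0.22+0.09) < 0.42$.

Now let $k>n/2$, so $k \geqs 19$, and put $j=n-k$. Then $\binom{n}{k} \geqs \binom{2j+1}{j} \geqs 3^j$. Also $(k-1)!! \geqs 3^k/7$, by induction from $k=19$ and $k=20$. So $c(n,k) \geqs 3^n/7$, and all of these types together contribute at most
\[
7|H|^2/3^n < 7\,(0.84)^{37} < 0.02.
\]
Therefore $R(H)<0.45$.
\end{proof}

\section{Symmetric and alternating groups}\label{s:sym}

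Let $G$ and $H=G_\a$ be as in Theorem \ref{t:main}. The neighbours of $\a$ in $\Sigma(G)$ are the points in regular $H$-orbits, so the valency $(1-Q(G,2))|\O|$ is a positive multiple of $|H|$. If (i) holds, then any two neighbourhoods meet. The graph is never complete, since otherwise $G$ would be a Frobenius group with kernel containing $T$, forcing $H \cap T=1$. So it is enough to prove (i), except when $(G,H) = (S_7,{\rm AGL}_1(7))$, where we must compute $Q(G,2)$ and find common neighbours directly. Note that $G = S_n$ or $A_n$ unless $n=6$.

\subsection{Large degrees}

We quote the following from \cite[Corollary 3]{LS} and \cite[Theorem 1.1]{Maroti}.

\begin{theorem}\label{t:known}
Let $H$ be a primitive group of degree $n$ not containing $A_n$.
\begin{itemize}
\item[{\rm (i)}] {\rm (Liebeck and Saxl)} We have $\mu(H) \geqs 2(\sqrt{n}-1)$.
\item[{\rm (ii)}] {\rm (Mar\'oti)} If $n>24$, then either $|H| \leqs n\prod_{i=0}^{\lfloor \log_2 n\rfloor-1}(n-2^i)$, or $(A_m)^r \leqs H \leqs S_m \Wr S_r$ in the product action of degree $n=\binom{m}{s}^r$, with $S_m$ acting on $s$-element subsets.
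\end{itemize}
\end{theorem}

\begin{lemma}\label{l:large}
The conclusion of Theorem \ref{t:main} is valid for $n \geqs 37$.
\end{lemma}

\begin{proof}
Theorem \ref{t:known}(i) gives $\mu(H) \geqs 11$. By Lemma \ref{l:union} and Proposition \ref{p:trans}, we only need to check that $|H| \leqs 2^{2n/3}$. For $n \leqs 50$, the list in \cite{BL} gives $|H|<2^{24}$, or $n=49$ and $|H|<2^{26}$. So assume $n \geqs 51$.

The product in Theorem \ref{t:known}(ii) is at most $\frac34n^6$, $n^7$ and $n^{1+\log_2 n}$ on the ranges $[51,63]$, $[64,127]$ and $[128,\infty)$, respectively. On each range, the ratio of this bound to $2^{2n/3}$ starts below $1$ and decreases.

In the other case, we use the bound $m! \leqs 2^{m(m-1)/3}$, which holds for $m \geqs 6$ by induction. This settles $r=1$, where $n \geqs m(m-1)/2$. For $r \geqs 2$, put $d=\binom{m}{s} \geqs m$; it suffices to show that $(d!)^r r! \leqs 2^{2d^r/3}$. This is true for $(d,r) = (2,4)$, $(3,3)$, $(4,2)$ and $(5,2)$, and for $r=2$ and $d \geqs 6$ by the bound just given. It persists as $r$ increases, since each step at most squares the left-hand side and at least squares the right-hand side.
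\end{proof}

\subsection{Small degrees}

\begin{lemma}\label{l:tables}
Every group $K$ in Tables \ref{tab:one} and \ref{tab:two} satisfies $R(K)<1/2$. Consequently, the conclusion of Theorem \ref{t:main} is valid for $13 \leqs n \leqs 36$.
\end{lemma}

\begin{table}[ht]
{\small
\[
\begin{array}{llrl@{\qquad\qquad}llrl} \hline
n & K & |K| & \mu & n & K & |K| & \mu \\ \hline
20 & {\rm PGL}_2(19) & 6840 & 18 & 28 & {\rm P\Gamma L}_2(27) & 58968 & 24 \\
21 & {\rm PGL}_2(7) & 336 & 16 & 30 & {\rm PGL}_2(29) & 24360 & 28 \\
21 & S_7 & 5040 & 10 & 31 & {\rm L}_3(5) & 372000 & 24 \\
24 & {\rm PGL}_2(23) & 12144 & 22 & 32 & {\rm PGL}_2(31) & 29760 & 30 \\
25 & {\rm AGL}_2(5) & 12000 & 20 & 33 & {\rm P\Gamma L}_2(32) & 163680 & 30 \\
25 & S_5 \Wr S_2 & 28800 & 10 & 35 & S_8 & 40320 & 20 \\
26 & {\rm P\Gamma L}_2(25) & 31200 & 20 & 36 & S_9 & 362880 & 14 \\
27 & {\rm AGL}_3(3) & 303264 & 18 & 36 & S_6 \Wr S_2 & 1036800 & 12 \\
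27 & {\rm U}_4(2).2 & 51840 & 12 & 36 & {\rm Sp}_6(2) & 1451520 & 20 \\ \hline
\end{array}
\]}
\caption{Orders and minimal degrees}
\label{tab:one}
\end{table}

\begin{table}[ht]
{\footnotesize
\[
\begin{array}{llrlll} \hline
n & K & |K| & \tau \; (a_\tau) & \mbox{Other types} & R(K)< \\ \hline
12 & {\rm PGL}_2(11) & 1320 & 2^5\,(66),\ 2^6\,(55),\ 3^4\,(110),\ 5^2\,(264) & 11 & 0.40 \\
13 & {\rm L}_3(3) & 5616 & 2^4\,(117),\ 3^3\,(104),\ 3^4\,(624) & 13 & 0.18 \\
14 & {\rm PGL}_2(13) & 2184 & 2^6\,(91),\ 2^7\,(78) & 3^4, 7^2, 13 & 0.17 \\
16 & {\rm AGL}_4(2) & 322560 & 2^4\,(210),\ 2^6\,(840),\ 2^8\,(645),\ 3^4\,(4480), & & 0.31 \\
 & & & 3^5\,(1792),\ 5^3\,(21504),\ 7^2\,(46080) & & \\
17 & {\rm P\Gamma L}_2(16) & 16320 & 2^6\,(68),\ 2^8\,(255) & 3^5, 5^3, 17 & 0.03 \\
18 & {\rm PGL}_2(17) & 4896 & 2^8\,(153),\ 2^9\,(136) & 3^6, 17 & 0.01 \\
21 & {\rm P\Gamma L}_3(4) & 120960 & 2^7\,(360),\ 2^8\,(315) & 3^5, 3^6, 3^7, 5^4, 7^3 & 0.01 \\
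22 & {\rm M}_{22}.2 & 887040 & 2^7\,(330),\ 2^8\,(1155),\ 2^{11}\,(1386) & 3^6, 5^4, 7^3, 11^2 & 0.01 \\
24 & {\rm M}_{24} & 244823040 & 2^8\,(11385),\ 2^{12}\,(31878), & 5^4, 7^3, 11^2, 23 & 0.02 \\
 & & & 3^6\,(226688),\ 3^8\,(485760) & & \\
28 & {\rm Sp}_6(2) & 1451520 & 2^6\,(63) & 2^{10}, 2^{12}, 3^6, 3^9, 5^5, 7^4 & 0.01 \\
32 & {\rm AGL}_5(2) & 319979520 & 2^8\,(930),\ 2^{12}\,(26040),\ 2^{16}\,(32581) & 3^8, 3^{10}, 5^6, 7^4, 31 & 0.01 \\ \hline
\end{array}
\]}
\caption{Types of the elements of prime order}
\label{tab:two}
\end{table}

\begin{proof}
For Table \ref{tab:one}, we use $R(K) \leqs |K|^2/\min_{\mu \leqs k \leqs n}c(n,k)$. The ratio $c(n,k+2)/c(n,k)$ decreases with $k$, so the minimum occurs at some $k \in \{\mu,\mu+1,n-1,n\}$. This gives $R(K)<0.27$ for $S_5 \Wr S_2$ and $R(K)<0.09$ for the other groups.

For Table \ref{tab:two}, we evaluate the terms for which $a_\tau$ is given. The other types together contribute at most $|K|^2/\min (p-1)c_\tau$, where the minimum is taken over those types and is attained by the first one listed. For example, the largest bound is
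\[
R({\rm PGL}_2(11)) \leqs \frac{66^2}{62370}+\frac{55^2}{10395}+\frac{110^2}{492800}+\frac{264^2}{19160064}+\frac{1320^2}{435456000} < 0.40.
\]

The data for the almost simple groups come from \cite{Atlas}. In ${\rm AGL}_d(2)$, the involutions are the non-identity maps $x \mapsto xA+v$ with $(A-1)^2=0$ and $v \in \ker(A-1)$. Such a map has $|\ker(A-1)|$ fixed points if $v \in {\rm im}(A-1)$, and none otherwise. The numbers of choices of $A-1$ with rank $1$ and $2$ are $105$ and $210$ for $d=4$, and $465$ and $6510$ for $d=5$. A matrix $A$ of odd prime order is the linear part of $|{\rm im}(A-1)|$ elements of that order, all conjugate to $A$. The group ${\rm GL}_4(2) \cong A_8$ has $1120$, $112$, $1344$ and $5760$ elements of types $3^4$, $3^5$, $5^3$ and $7^2$, respectively.

By \cite{BL}, a primitive group of degree $13 \leqs n \leqs 36$ not containing $A_n$ lies in a tabulated group of degree $n$, or in one of ${\rm AGL}_1(n)$ (with $n$ prime), ${\rm L}_4(2)$, ${\rm M}_{23}$ and ${\rm L}_5(2)$. These last groups are point stabilisers in tabulated groups of degree $n+1$. Now apply Lemmas \ref{l:union} and \ref{l:mono}.
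\end{proof}

\begin{lemma}\label{l:small}
If $n \leqs 12$ and $(G,H) \ne (S_7,{\rm AGL}_1(7))$, then $Q(G,2)<1/2$.
\end{lemma}

\begin{proof}
If $2|H|^2>|G|$, then a single regular $H$-orbit covers more than half of $\O$ and we are done. This deals with every group with socle $A_6$, as $|H| \geqs 60$ and $|G| \leqs 1440$. For $n \ne 6$, the lists of maximal subgroups in \cite{Atlas} leave the following possibilities for $H$:
\[
\begin{array}{ll}
G=S_n: & {\rm AGL}_1(5),\ {\rm PGL}_2(7),\ {\rm AGL}_2(3),\ {\rm P\Gamma L}_2(9),\ {\rm AGL}_1(11),\ {\rm PGL}_2(11); \\
G=A_n: & D_{10},\ {\rm L}_3(2),\ {\rm AGL}_3(2),\ {\rm ASL}_2(3),\ {\rm P\Gamma L}_2(8),\ {\rm M}_{10},\ {\rm M}_{11},\ {\rm M}_{12}.
\end{array}
\]
Only four of these have $2|H|^2 \leqs |G|$. Two are ${\rm PGL}_2(11)$ and its point stabiliser ${\rm AGL}_1(11)$, for which $R(H)<1/2$ by Lemmas \ref{l:tables} and \ref{l:mono}.

The third is $(G,H) = (A_{10},{\rm M}_{10})$, with $|\O|=2520$. Here $H$ has $45$, $80$ and $144$ elements of types $2^4$, $3^3$ and $5^2$, so $R(H) = \frac37+\frac17+\frac1{14} = \frac9{14}$. The valency is therefore at least $900$. As it is a multiple of $720$, it is at least $1440>|\O|/2$.

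The last is $(G,H) = (A_9,{\rm ASL}_2(3))$, with $|\O|=840$. Here $H$ has $9$, $24$ and $56$ elements of types $2^4$, $3^2$ and $3^3$, so Lemma \ref{l:union} gives $\sum_\b s(\b) = 72+72+588=732$, and $s(\a)=49$. Each of the four Sylow $3$-subgroups of $H$ has $13$ subgroups of order $3$, and fixes at least two points besides $\a$ because $3$ divides $|\O|$. These eight points are distinct, since any two Sylow $3$-subgroups generate $H$, which fixes only $\a$. So at most $732-48-8\cdot 12=588$ points have $s(\b) \geqs 1$, and the valency is at least $252$. As it is a multiple of $216$, it is at least $432>|\O|/2$.
\end{proof}

\subsection{The exceptional case}

The next lemma completes the proof of Theorem \ref{t:main}.

\begin{lemma}\label{l:s7}
If $(G,H) = (S_7,{\rm AGL}_1(7))$, then $Q(G,2)=13/20$ and every two vertices of $\Sigma(G)$ have a common neighbour.
\end{lemma}

\begin{proof}
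We let $G$ act on $\mathbb{F}_7$ and compose permutations from left to right. Multiplication by $-1$, $2$ and $3$ gives the elements
\[
u=(1,6)(2,5)(3,4), \quad v=(1,2,4)(3,6,5), \quad y=(1,3,2,6,4,5)
\]
of $H$, and $\la u,v \ra = \la y \ra$. The translation group and the groups $\la u \ra$, $\la v \ra$, $\la y \ra$ have $120$, $105$, $140$, $420$ conjugates in $G$, of which $1$, $7$, $7$, $7$ lie in $H$. So they fix $1$, $8$, $6$, $2$ of the $120$ points of $\O$, respectively. In particular, if $\b \ne \a$ then $H_\b$ contains no non-trivial translation, so it is trivial or lies in exactly one of the seven $H$-conjugates of $\la y \ra$. The number of $\b$ with $H_\b \ne 1$ is thus $1+7(8+6-2-1)=78$. Hence $Q(G,2)=13/20$, and $H$ has exactly one regular orbit.

Call a $3$-cycle \emph{good} if its support is an arithmetic progression in $\mathbb{F}_7$. We claim that $H \cap H^c=1$ for every good $c$. Suppose $1 \ne h \in H \cap H^c$, so that $c^hc^{-1} \in H$. A non-identity element of $H$ moves at least six points, so either $c^h$ and $c$ have disjoint supports, or $c^h=c$. The support of $c$ is then a cycle of $c^hc^{-1}$ or of $h$, respectively. But a cycle of length $3$ of an element of $H$ is an affine image of $\{1,2,4\}$, which is not a progression. This proves the claim.

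It follows that if $c$ and $d$ are good, then $\a^d$ is adjacent to both $\a$ and $\a^{cd}$. So it suffices to find a point $\a^{cd}$ in every $H$-orbit on $\O \setminus \{\a\}$. For the regular orbit, take $d=c$ and note that $c^2$ is good. Every other orbit contains a fixed point of $v$ or of $u$.

Put $z=(2,4)(3,5)$. The group $\la (1,2,4),z \ra \cong S_3$ normalises $\la v \ra$ and meets $H$ trivially, so it carries $\a$ to all six fixed points of $v$. Its non-identity elements are
\begin{align*}
(1,2,4)^{\pm 1} &= \big((0,1,2)(0,4,1)\big)^{\pm 1}, & (2,4)(3,5) &= (2,3,4)(3,4,5), \\
(1,2)(3,5) &= (1,2,3)(1,5,3), & (1,4)(3,5) &= (1,4,5)(1,3,5),
\end{align*}
and all the $3$-cycles on the right-hand sides are good.

Similarly, the group $\la (1,6),(2,5),(3,4),z \ra$ has order $16$, centralises $u$ and meets $H$ in $\la u \ra$. So the eight fixed points of $u$ are the points $\a^t$ and $\a^{zt}$ with $t \in \{1,(1,6),(2,5),(3,4)\}$. Since $v$ fixes $\a$ and $\a^z$ and permutes these three transpositions cyclically, only $t=(1,6)$ remains to be considered. Here $\a^t=\a^{yt}$ and $\a^{zt}=\a^{uzt}$, and both
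\[
yt = (1,3,2)(4,5,6) \quad \mbox{and} \quad uzt = (2,3)(4,5) = (2,4,3)(3,5,4)
\]
are products of two good $3$-cycles.
\end{proof}

\end{document}
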